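\documentclass[twoside,a4paper,reqno,12pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fr}{\mathfrak{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem*{question}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title[Frobenius elements]{Frobenius elements in simple groups and a question of Sozutov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a proper subgroup of a group $G$. An element $a\in H$ is called $H$-Frobenius if, for every $g\in G-H$, the subgroup $\la a,a^g\ra$ is a Frobenius group with a complement containing $a$. In Problem 10.61 of the Kourovka Notebook, Sozutov asked whether, for such an element with $a^2\neq 1$, the union of the kernels of the Frobenius subgroups with complement $\la a\ra$ is a subgroup. We show that the answer is negative, even for $2$-generator torsion-free groups. We also construct a torsion-free simple group with a proper malnormal subgroup $H$ in which every nontrivial element is $H$-Frobenius.
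\end{abstract}

\maketitle

\section{Introduction}

Frobenius' theorem is one of the oldest non-simplicity criteria: a malnormal subgroup of a finite group has a normal complement. Here a subgroup $K$ of a group $L$ is \emph{malnormal} if $K\cap K^g=1$ for all $g\in L-K$. The theorem fails for infinite groups, so its conclusion is made part of the definition. A group $L=F\rtimes K$ with $F\neq 1\neq K$ is a \emph{Frobenius group} with kernel $F$ and complement $K$ if $K$ is malnormal and every element of $L-F$ is conjugate to an element of $K$.

Several results recover a normal complement from the subgroups generated by two conjugates. Fischer \cite{Fis} studied finite groups with a conjugacy class in which any two distinct elements generate a Frobenius group. Tong-Viet \cite{TV} calls a subgroup $A$ of a finite group $G$ \emph{extremely closed} if $\la A,A^g\ra\cap N_G(A)=A$ for all $g\in G$. If $A$ has odd prime order $p$, then any two distinct conjugates of $A$ generate a Frobenius group, and he deduces that $\la A^G\ra\cap N_G(A)=A$ and $G=N_G(A)O_{p'}(G)$. For arbitrary groups, Sozutov and Shunkov \cite{SS} proved that a malnormal subgroup $H$ of $G$ has a normal complement if it contains an element $a$ of odd prime order such that $\la a,a^g\ra$ is finite for all $g\in G-H$.

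These situations lead to the following notion. Let $H$ be a proper subgroup of a group $G$. An element $a\in H$ is \emph{$H$-Frobenius} if, for every $g\in G-H$, the subgroup $\la a,a^g\ra$ is a Frobenius group with a complement containing $a$. Write $\Fr(a)$ for the set-theoretic union of the kernels of all Frobenius subgroups of $G$ with complement $\la a\ra$. This set is the natural candidate for a global kernel. In 1986, Sozutov posed the following question \cite[Problem 10.61]{Kou}.

\begin{question}
Let $a$ be an $H$-Frobenius element of a group $G$ with $a^2\neq 1$. Is $\Fr(a)$ a subgroup of $G$?
\end{question}

Popov \cite{Pop} gave an affirmative answer when all the subgroups $\la a,a^g\ra$ with $g\notin H$ are finite and the order of $a$ is not $3$ or $5$. Popov and Sozutov gave an affirmative answer when $a$ has even order \cite{PS1}, and they obtained further results when the order is divisible by $3$ \cite{PS2}. Sozutov and Durakov \cite{SD} treated the case in which the kernels are nilpotent. As far as we know, the general question has remained open. We answer it in the negative.

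The following example shows why involutions are excluded.

\begin{ex}\label{ex1}
This is \cite[Example 2]{TV}. Let $P=\la x,y\ra$ be extraspecial of order $27$ and exponent $3$, and let $G=P\rtimes\la a\ra$, where the involution $a$ inverts $x$ and $y$. Put $H=C_G(a)$. Then $\la a,a^g\ra$ is dihedral of order $6$ for all $g\in G-H$, so $a$ is $H$-Frobenius. The set $\Fr(a)$ contains $x$ and $y$. It does not contain $[x,y]$, which is nontrivial and commutes with $a$. Hence $\Fr(a)$ is not a subgroup.
\end{ex}

Our examples exhibit a similar mechanism, in which a commutator of two elements of $\la\Fr(a)\ra$ centralizes $a$, for an element of infinite order. The main difficulty is to satisfy the hypothesis of the question, because a subgroup of an infinite Frobenius group need not be a Frobenius group.

\begin{ex}\label{ex2}
Let $G=\QQ\rtimes\la a\ra$, where $a$ acts as multiplication by $2$. Then $G$ is a Frobenius group with complement $H=\la a\ra$. For $g\in G-H$, the subgroup $\la a,a^g\ra\cong\ZZ[1/2]\rtimes\la a\ra$ is residually finite. By Lemma \ref{lem:easy}(iii) below, $a$ is not $H$-Frobenius. The same lemma shows that no linear or residually finite group has an $H$-Frobenius element of infinite order.
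\end{ex}

We say that a group is \emph{small} if it has no non-abelian free subgroup. Our first result shows that the condition on pairs of conjugates can be achieved over any finitely generated torsion-free small group.

\begin{theorem}\label{th1}
Let $H$ be a nontrivial finitely generated torsion-free small group. Then there is a finitely generated torsion-free small Frobenius group $G$ with complement $H$ whose kernel is contained in every subgroup $S$ satisfying $S\cap H\neq 1$ and $S\nleq H$. In particular, every nontrivial element of $H$ is $H$-Frobenius in $G$.
\end{theorem}

Some restriction on free subgroups is needed here; see Remark \ref{rem:small}. Infinite Frobenius groups with prescribed right-orderable complements were constructed earlier by Bludov \cite{Blu}. What matters for us is the control of the subgroups.

To state the answer in its strongest form, let $\Fr_H(a)$ be the union of the kernels of those subgroups $\la a,a^g\ra$, with $g\in G-H$, that are Frobenius groups with complement $\la a\ra$. Thus $\Fr_H(a)\subseteq\Fr(a)$. No nontrivial element of $\Fr(a)$ commutes with $a$. So if $\la\Fr_H(a)\ra\cap C_G(a)\neq 1$, then neither $\Fr(a)$ nor $\Fr_H(a)$ is a subgroup.

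\begin{theorem}\label{th2}
There exist a $2$-generator torsion-free group $G$, a proper malnormal subgroup $H$ and an $H$-Frobenius element $a\neq 1$ such that $\la\Fr_H(a)\ra\cap C_G(a)\neq 1$. In particular, Problem $10.61$ of the Kourovka Notebook has a negative answer.
\end{theorem}

In this example $H$ still has a normal complement. One might therefore hope that an $H$-Frobenius element always gives rise to some proper nontrivial normal subgroup, as it does in \cite{SS} and \cite{TV}. Our last theorem rules this out.

\begin{theorem}\label{th3}
There exist a countable torsion-free simple group $G$ and a proper malnormal subgroup $H$ with the following properties.
\begin{itemize}
\item[$(i)$] Every element of $G$ is conjugate to an element of $H$.
\item[$(ii)$] If $T$ is a finitely generated subgroup of $G$ with $T\nleq H$, and $1\neq a\in T\cap H$, then $T$ is a Frobenius group with a complement containing $a$. In particular, every nontrivial element of $H$ is $H$-Frobenius.
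\item[$(iii)$] For every $1\neq a\in H$, we have $\la\Fr_H(a)\ra\cap C_G(a)\neq 1$. In particular, $\Fr(a)$ is not a subgroup.
\end{itemize}
\end{theorem}

\begin{corol}\label{cor}
There is a simple group which is the union of an ascending chain of finitely generated Frobenius groups.
\end{corol}

In all our examples $a$ has infinite order. We do not decide the question for elements of odd order beyond the cases covered by the papers cited above. If $a$ has order $n$ and lies in the complement of a Frobenius group with kernel $F$, then every element of $aF$ has order $n$. This is a condition of Burnside type, and our tools cannot impose it.

The proofs use small cancellation theory over relatively hyperbolic groups. The method of alternating HNN-extensions with small cancellation quotients is due to Osin \cite{OsSC}, and Minasyan \cite{Min} used it to build groups with a prescribed quotient and prescribed conjugacy classes. Simple groups covered by the conjugates of a proper malnormal subgroup already arise in these papers, so the new content of Theorem \ref{th3} lies in (ii) and (iii). To obtain it, we enlarge the peripheral subgroup infinitely often, in a way that preserves the Frobenius structure of the subgroups built so far.

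We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}x^y$, and we follow \cite{OsRH} for relatively hyperbolic groups. Section \ref{sec2} contains elementary lemmas and the results that we quote. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{sec3}, and Theorem \ref{th3} and its corollary in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

A \emph{retraction} of a group $L$ onto a subgroup $K$ is a homomorphism $\rho\colon L\to K$ which is the identity on $K$. We call $\rho$ \emph{regular} if $K$ is malnormal in $L$ and every element of $L-\ker\rho$ is conjugate to an element of $K$. The identity map of $L$ is regular. For $K\neq 1$, the group $L$ is a Frobenius group with complement $K$ exactly when $K\neq L$ and there is a regular retraction of $L$ onto $K$.

\begin{lem}\label{lem:regular}
Let $\rho\colon L\to K$ be a retraction with kernel $F$.

$(i)$ If $x\in L$ is conjugate to an element of $K$, then $x^u=\rho(x)$ for some $u\in F$.

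$(ii)$ If $\rho$ is regular and $K_0\leq K$, then $\rho$ restricts to a regular retraction of $FK_0$ onto $K_0$.

$(iii)$ If $\rho$ is regular and $\sigma\colon K\to K_0$ is a regular retraction, then $\sigma\rho$ is a regular retraction.
\end{lem}

\begin{proof}
$(i)$ Suppose that $x^g\in K$, and write $g=uk$ with $u\in F$ and $k\in K$. Then $x^u\in K$, so $x^u=\rho(x^u)=\rho(x)$.

$(ii)$ Since $FK_0\cap K=K_0$, the subgroup $K_0$ is malnormal in $FK_0$. By (i), each $x\in FK_0-F$ is conjugate under $F$ to $\rho(x)\in K_0$.

$(iii)$ A malnormal subgroup of a malnormal subgroup is malnormal. If $\sigma\rho(x)\neq 1$, then by (i) the element $x$ is conjugate to $\rho(x)$, which is conjugate to $\sigma\rho(x)$.
\end{proof}

\begin{lem}\label{lem:easy}
Let $K$ be a malnormal subgroup of a group $L$, and let $1\neq a\in K$.

$(i)$ We have $C_L(a)\leq K$.

$(ii)$ If $a\in S\leq L$ and $S\nleq K$, then $S$ is neither cyclic nor conjugate to a subgroup of $K$.

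$(iii)$ If $L$ is a Frobenius group with complement $K$ and $a$ has infinite order, then $L$ is not residually finite.
\end{lem}

\begin{proof}
If $a^g\in K$, then $g\in K$. This gives (i) and (ii). For (iii), let $F$ be the kernel and let $N$ be a normal subgroup of finite index in $L$. Then $a^n\in N$ for some $n\geq 1$. For each $f\in F$, the element $a^nf$ is conjugate to $a^n$ by Lemma \ref{lem:regular}(i), and hence $f\in N$. Thus $1\neq F\leq N$.
\end{proof}

A nontrivial normal subgroup of a non-abelian free group is non-abelian. It follows that an extension of a small group by a small group is small.

Now let $\Gamma$ be a torsion-free group which is hyperbolic relative to a proper nontrivial subgroup $H$. An element of $\Gamma$ is \emph{hyperbolic} if it is not conjugate to an element of $H$. A hyperbolic element $w$ lies in a unique maximal virtually cyclic subgroup $E(w)$, and $\Gamma$ is hyperbolic relative to $\{H,E(w)\}$; see \cite[Theorem 4.3 and Corollary 1.7]{OsEl}. As $\Gamma$ is torsion-free, $E(w)$ is infinite cyclic. A subgroup of $\Gamma$ is \emph{suitable} if it contains hyperbolic elements $w_1,w_2$ such that $E(w_1)\cap E(w_2)=1$ and no nontrivial power of $w_1$ is conjugate to a power of $w_2$.

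\begin{lem}\label{lem:relhyp}
Let $\Gamma$ and $H$ be as above.

$(i)$ $H$ is malnormal in $\Gamma$.

$(ii)$ If $w$ is hyperbolic, $E(w)=\la e\ra$ and $1\neq h\in H$, then the HNN-extension $\la\Gamma,v\mid e^v=h\ra$ is torsion-free and hyperbolic relative to $H$.

$(iii)$ If $H$ is finitely generated and $H'$ is a torsion-free group containing $H$, then $\Gamma*_HH'$ is torsion-free and hyperbolic relative to $H'$.

$(iv)$ If $S\leq\Gamma$ is neither cyclic nor conjugate to a subgroup of $H$, then $S$ is suitable and is not small.
\end{lem}

\begin{proof}
For (i), see \cite{OsRH} or \cite[Lemma 2.3]{Min}. Amalgamated products and HNN-extensions of torsion-free groups are torsion-free, so (ii) and (iii) are special cases of Corollaries 1.4 and 1.5 in \cite{OsDe}. In (iii), we regard $H'$ as hyperbolic relative to itself.

For (iv), we first find a hyperbolic element in $S$. If some nontrivial element of $S$ is not hyperbolic, then after conjugating we may assume that $S\cap H\neq 1$, so $S\cap H$ is infinite. Choose $s\in S-H$. By \cite[Lemma 4.4]{OsEl}, $sh$ is hyperbolic for all but finitely many $h\in H$. Hence $S$ contains a hyperbolic element. Since $S$ is torsion-free and not cyclic, it is not virtually cyclic. A subgroup with these two properties is suitable as soon as it normalizes no nontrivial finite subgroup \cite[Lemma 3.3 and Proposition 3.4]{AMO}. So $S$ is suitable. By the usual ping-pong argument, large powers of the elements $w_1,w_2$ in the definition generate a free group of rank $2$.
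\end{proof}

Our main tool is Osin's small cancellation theorem.

\begin{lem}\label{lem:Osin}
Let $\Gamma$ and $H$ be as above. Let $N$ be a suitable subgroup of $\Gamma$, let $t\in\Gamma$ and let $U$ be a finite subset of $\Gamma$. Then there is an epimorphism $\eta\colon\Gamma\to\Gamma'$ such that

$(i)$ $\eta$ is injective on $H\cup U$;

$(ii)$ $\Gamma'$ is torsion-free and hyperbolic relative to $\eta(H)$;

$(iii)$ $\eta(t)\in\eta(N)$;

$(iv)$ $\ker\eta$ is the normal closure of a finite subset of $tN$.
\end{lem}

\begin{proof}
This is \cite[Theorem 2.4]{OsSC}, in the form stated in \cite[Theorem 2.8]{Min}.
\end{proof}

The last result that we quote is an embedding theorem of Obraztsov.

\begin{lem}\label{lem:Obr}
Every countable torsion-free small group $A$ embeds in a $2$-generator torsion-free small simple group.
\end{lem}

\begin{proof}
We may assume that $A\neq 1$. Apply \cite{Obr} (see also \cite[Theorem 35.1]{Ols}, with $n=\infty$) to the two groups $A$ and $\ZZ$. We obtain a $2$-generator simple group containing $A$ in which every proper subgroup is infinite cyclic or is conjugate to a subgroup of $A$. Such a group is torsion-free and small.
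\end{proof}

\section{Frobenius groups with a prescribed complement}\label{sec3}

We call a triple $(\Gamma,H,\pi)$ \emph{admissible} if $H$ is a nontrivial finitely generated small group, $\Gamma$ is a torsion-free group which properly contains $H$ and is hyperbolic relative to $H$, and $\pi\colon\Gamma\to H$ is a retraction. Then $\Gamma$ is finitely generated and $\ker\pi\neq 1$. For instance, if $H$ is a nontrivial finitely generated torsion-free small group, then $H*\ZZ$ with the natural retraction onto $H$ gives an admissible triple.

A \emph{morphism} from $(\Gamma,H,\pi)$ to an admissible triple $(\Gamma',H,\pi')$ is a homomorphism $\varphi\colon\Gamma\to\Gamma'$ which is the identity on $H$ and satisfies $\pi'\varphi=\pi$. A composite of morphisms is a morphism. The next lemma provides the two moves used in all our constructions.

\begin{lem}\label{lem:moves}
Let $(\Gamma,H,\pi)$ be admissible.

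$(i)$ Let $w\in\Gamma$ with $\pi(w)\neq 1$. Then there is an injective morphism $\varphi$ to an admissible triple $(\Gamma',H,\pi')$ such that $\varphi(w)^v=\pi(w)$ for some $v\in\ker\pi'$.

$(ii)$ Let $S\leq\Gamma$ be neither cyclic nor conjugate to a subgroup of $H$. Let $t\in\Gamma$ with $\pi(t)\in\pi(S)$, and let $U\subseteq\Gamma$ be finite. Then there is a morphism $\varphi$ to an admissible triple such that $\varphi$ is injective on $U$ and $\varphi(t)\in\varphi(S)$.
\end{lem}

\begin{proof}
$(i)$ If $w$ is conjugate to an element of $H$, then the identity morphism works by Lemma \ref{lem:regular}(i). Otherwise, let $E(w)=\la e\ra$. Since $w$ is a power of $e$, we have $\pi(e)\neq 1$. Put
\[\Gamma'=\la\Gamma,v\mid e^v=\pi(e)\ra,\]
and extend $\pi$ to $\pi'\colon\Gamma'\to H$ by setting $\pi'(v)=1$. The triple $(\Gamma',H,\pi')$ is admissible by Lemma \ref{lem:relhyp}(ii), and $w^v=\pi(w)$.

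$(ii)$ We may assume that $U$ contains $1$ and a nontrivial element of $\ker\pi$. Let $N=S\cap\ker\pi$. By Lemma \ref{lem:relhyp}(iv), $S$ is not small. Since $S/N$ embeds in the small group $H$, the group $N$ is not small, and so it is not cyclic. Moreover, $N$ meets every conjugate of $H$ trivially. Hence $N$ is suitable by Lemma \ref{lem:relhyp}(iv).

Choose $s\in S$ with $\pi(s)=\pi(t)$, and apply Lemma \ref{lem:Osin} to $N$, $ts^{-1}$ and $U$. Call the resulting epimorphism $\varphi\colon\Gamma\to\Gamma'$, and identify $H$ with its image. Then $\varphi(t)\in\varphi(N)\varphi(s)\subseteq\varphi(S)$. As $ts^{-1}N\subseteq\ker\pi$, we have $\ker\varphi\leq\ker\pi$. So $\pi=\pi'\varphi$ for a retraction $\pi'\colon\Gamma'\to H$. The choice of $U$ gives $\ker\pi'\neq 1$, and thus $(\Gamma',H,\pi')$ is admissible.
\end{proof}

We will twice form the direct limit of a sequence $\Gamma_0\to\Gamma_1\to\cdots$ of countable groups, and we use the same conventions both times. For $x\in\Gamma_n$ and $m\geq n$, we write $x_m$ for the image of $x$ in $\Gamma_m$ and $x_\infty$ for its image in the limit. The same notation applies to subsets. An equation between finitely many elements holds in the limit if and only if it holds in $\Gamma_m$ for all large $m$. In particular, a limit of torsion-free groups is torsion-free.

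As soon as $\Gamma_n$ is constructed, we attach to it a countable set of \emph{tasks}, indexed by $j=0,1,2,\dots$. Task $j$ of $\Gamma_n$ is carried out in the step $\Gamma_m\to\Gamma_{m+1}$ with $m=2^n(2j+1)-1\geq n$. Thus each step deals with exactly one task, and every task is eventually carried out.

\begin{prop}\label{prop:completion}
Let $(\Gamma,H,\pi)$ be admissible and let $U\subseteq\Gamma$ be finite. Then there exist a finitely generated torsion-free small group $\widehat\Gamma>H$, a regular retraction $\widehat\pi\colon\widehat\Gamma\to H$ with kernel $F$, and a homomorphism $\psi\colon\Gamma\to\widehat\Gamma$ such that the following hold.

$(i)$ $\psi$ is the identity on $H$, it is injective on $U$, and $\widehat\pi\psi=\pi$.

$(ii)$ If $S\leq\widehat\Gamma$ satisfies $S\cap H\neq 1$ and $S\nleq H$, then $F\leq S$.

$(iii)$ If $S\leq\widehat\Gamma$ satisfies $S\cap H\neq 1$, then $\widehat\pi$ restricts to a regular retraction of $S$ onto $\widehat\pi(S)$.
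\end{prop}

\begin{proof}
We may assume that $U$ contains $1$ and a nontrivial element of $\ker\pi$. Starting from $(\Gamma_0,H,\pi_0)=(\Gamma,H,\pi)$, we construct a sequence of admissible triples $(\Gamma_n,H,\pi_n)$ and morphisms between them, where the morphism $\Gamma_m\to\Gamma_{m+1}$ is injective on $U_m$. The tasks of $\Gamma_n$ are of two kinds.
\begin{itemize}
\item[(a)] An element $w\in\Gamma_n$ with $\pi_n(w)\neq 1$. To carry out this task at step $m$, apply Lemma \ref{lem:moves}(i) to $w_m$.
\item[(b)] A pair $(S,t)$, where $S\leq\Gamma_n$ is finitely generated and $t\in\ker\pi_n$. If $S_m$ is cyclic or conjugate to a subgroup of $H$, then use the identity morphism. Otherwise, apply Lemma \ref{lem:moves}(ii) to $S_m$, $t_m$ and $U_m$.
\end{itemize}
Let $\widehat\Gamma$ be the direct limit and let $\psi\colon\Gamma\to\widehat\Gamma$ be the natural map. The maps $\pi_n$ induce a retraction $\widehat\pi\colon\widehat\Gamma\to H$, with kernel $F$ say. Then $\widehat\Gamma$ is torsion-free, (i) holds, and $F\neq 1$ by the choice of $U$.

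\smallskip
(1) \emph{The retraction $\widehat\pi$ is regular.} An equation $h^g=h'$ in $\widehat\Gamma$ with $h,h'\in H-\{1\}$ already holds in some $\Gamma_m$, where $H$ is malnormal. Hence $H$ is malnormal in $\widehat\Gamma$. By the tasks (a), every element of $\widehat\Gamma-F$ is conjugate to an element of $H$.

\smallskip
(2) \emph{If $T\leq\widehat\Gamma$ is finitely generated and is neither cyclic nor conjugate to a subgroup of $H$, then $F\leq T$.} Let $f\in F$. There is a task $(S,t)$ with $S_\infty=T$ and $t_\infty=f$. Suppose that it is carried out at step $m$. Since $S_m$ maps onto $T$, it is neither cyclic nor conjugate to a subgroup of $H$. Therefore $t_{m+1}\in S_{m+1}$, and so $f\in T$.

\smallskip
(3) \emph{Parts $(ii)$ and $(iii)$ hold.} For (ii), choose $1\neq h\in S\cap H$ and $s\in S-H$. Then $F\leq\la h,s\ra$ by Lemma \ref{lem:easy}(ii) and (2). In (iii), either $S\leq H$ and the restriction is the identity map, or $S=F\widehat\pi(S)$ by (ii) and we can apply Lemma \ref{lem:regular}(ii).

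\smallskip
(4) \emph{The group $\widehat\Gamma$ is finitely generated and small.} By (ii), $\widehat\Gamma=\la H,f\ra$ for any $1\neq f\in F$, so $\widehat\Gamma$ is finitely generated. A non-abelian free subgroup of $F$ would contain two free subgroups of rank $2$ with trivial intersection. By (2), both would contain $F$, which is impossible. So $F$ is small, and hence so is $\widehat\Gamma$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
Apply Proposition \ref{prop:completion} to $H*\ZZ$ with its natural retraction onto $H$, and let $G=\widehat\Gamma$. Only the last assertion remains to be proved. Let $1\neq a\in H$ and $g\in G-H$, and put $S=\la a,a^g\ra$. As $H$ is malnormal, $a^g\notin H$. By part (iii) of the proposition, $S$ has a regular retraction onto $\widehat\pi(S)$. This subgroup contains $a$ and lies in $H$, so it is different from $S$. Thus $S$ is a Frobenius group with complement $\widehat\pi(S)$.
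\end{proof}

\begin{rem}\label{rem:small}
Let $G=F\rtimes H$ be any Frobenius group, and suppose that $a,h\in H$ are such that $a$ and $a^h$ freely generate a free group of rank $2$. For $1\neq f\in F$, the elements $a$ and $a^{hf}$ map to $a$ and $a^h$ modulo $F$, so they also generate a free group. By Lemma \ref{lem:easy}(iii), $a$ is not $H$-Frobenius. Hence Theorem \ref{th1} becomes false if we allow free subgroups in $H$ without restriction.
\end{rem}

We now build an obstruction resembling that of Example \ref{ex1} into the complement. Say that an element $a$ of a group $M$ is \emph{obstructed} in $M$ if there are $h_1,\dots,h_k\in M$ such that each $\la a,a^{h_i}\ra$ is a Frobenius group with complement $\la a\ra$, and the kernels of these groups generate a subgroup which meets $C_M(a)$ nontrivially. Such an element is also obstructed in every overgroup of $M$.

\begin{lem}\label{lem:obstruction}
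Every countable torsion-free small group $A$ embeds in a $2$-generator torsion-free small simple group $A^*$ in which every nontrivial element of $A$ is obstructed.
\end{lem}

\begin{proof}
(1) We first construct one obstructed element. Applying Theorem \ref{th1} to an infinite cyclic group $\la c\ra$, we get a countable torsion-free small Frobenius group $E=X\rtimes\la c\ra$ such that $E=\la c,c^x\ra$ for every $1\neq x\in X$. The group $E$ acts on the set $X$, with $X$ acting by right multiplication and $c$ by conjugation. Let $D=\la v,w\ra$ be the free nilpotent group of rank $2$ and class $2$. Let $P$ be the restricted direct product of copies $D_x$ of $D$, indexed by $x\in X$, and form $W=P\rtimes E$, where $E$ permutes the factors. We identify $D$ with $D_1$. Then $D_x=D^x$, and $c$ centralizes $D$.

Choose distinct nontrivial elements $x,y\in X$. The groups
\[E=\la c,c^x\ra,\qquad E^v=\la c,c^{xv}\ra,\qquad E^w=\la c,c^{xw}\ra\]
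are Frobenius groups with complement $\la c\ra$ and kernels $X$, $X^v$ and $X^w$. The subgroup generated by these kernels contains
\[x^{-1}x^v=(v^{-1})^xv\qquad\text{and}\qquad y^{-1}y^w=(w^{-1})^yw.\]
Since $D$, $D^x$ and $D^y$ commute pairwise, the commutator of these two elements is $[v,w]$. It is nontrivial and commutes with $c$. So $c$ is obstructed in $W$. Note that $W=V\rtimes\la c\ra$, where $V=PX$ is countable, torsion-free and small.

\smallskip
(2) For $1\neq a\in A$, let $B_a$ be the group, under pointwise multiplication, of all functions $\beta\colon A\to V$ which are trivial outside finitely many cosets $g\la a\ra$ and satisfy $\beta(ga)=\beta(g)^c$ for all $g\in A$. As $a$ has infinite order, $B_a$ is a restricted direct product of copies of $V$, one for each coset. The group $A$ acts on $B_a$ by $\beta^h(g)=\beta(hg)$. The functions supported on $\la a\ra$ form an $a$-invariant subgroup. The map $\beta\mapsto\beta(1)$ identifies this subgroup with $V$, and $a$ then acts on it as $c$. Hence $B_a\rtimes A$ contains a copy of $W$ in which $a$ corresponds to $c$.

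Let $B$ be the restricted direct product of the groups $B_a$ for $1\neq a\in A$. Then $B\rtimes A$ is countable, torsion-free and small, and every nontrivial element of $A$ is obstructed in it. We obtain $A^*$ by applying Lemma \ref{lem:Obr} to $B\rtimes A$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
Let $A=\la a\ra$ be infinite cyclic and let $H=A^*$ be given by Lemma \ref{lem:obstruction}. Let $G=F\rtimes H$ be given by Theorem \ref{th1}, so that $H$ is malnormal and $a$ is $H$-Frobenius. Fix $1\neq f\in F$. If $H=\la b_1,b_2\ra$ with $b_1\neq 1$, then $\la b_1,b_2f\ra$ contains $F$ and hence equals $G$. So $G$ is generated by two elements.

Let $h_1,\dots,h_k\in H$ witness that $a$ is obstructed in $H$, and let $X_i$ be the kernel of $\la a,a^{h_i}\ra$. Put $g_i=h_if\in G-H$. By Theorem \ref{th1},
\[\la a,a^{g_i}\ra=F\rtimes\la a,a^{h_i}\ra.\]
By Lemma \ref{lem:regular}(ii) and (iii), this is a Frobenius group with complement $\la a\ra$ and kernel $FX_i$. Thus $X_i\subseteq\Fr_H(a)$ for all $i$, and so $\la\Fr_H(a)\ra$ contains a nontrivial element commuting with $a$. By Lemma \ref{lem:easy}(i), this element does not lie in $\Fr(a)$. Since $\Fr_H(a)\subseteq\Fr(a)$, the set $\Fr(a)$ is not a subgroup.
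\end{proof}

\section{A simple group with Frobenius elements}\label{sec4}

In Proposition \ref{prop:completion} a single retraction survives in the limit, and its kernel is a normal subgroup. To obtain a simple group, we replace the retraction infinitely often by one with a larger target. Part (iii) of the proposition ensures that each finitely generated subgroup retains the retraction which it had at an earlier stage.

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
We construct admissible triples $(\Gamma_n,H_n,\pi_n)$ and homomorphisms $\Gamma_n\to\Gamma_{n+1}$. The groups $H_0\leq H_1\leq\cdots$ will be simple, and the map $\Gamma_n\to\Gamma_{n+1}$ will restrict to the inclusion of $H_n$ in $H_{n+1}$. Let $H_0=\ZZ^*$ be given by Lemma \ref{lem:obstruction}. Let $\Gamma_0=H_0*\la d\ra$, where $d$ has infinite order, and set $\pi_0(d)=1$. We will keep $d_n\notin H_n$ for all $n$.

\smallskip
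(1) \emph{The two types of steps.} In a step of type I, we have $H_{m+1}=H_m$ and $\Gamma_m\to\Gamma_{m+1}$ is a morphism.

For a step of type II, apply Proposition \ref{prop:completion} to $(\Gamma_m,H_m,\pi_m)$ and some finite set. This gives $\psi\colon\Gamma_m\to\widehat\Gamma_m$ and $\widehat\pi\colon\widehat\Gamma_m\to H_m$. Using Lemma \ref{lem:obstruction}, put
\[H_{m+1}=(\widehat\Gamma_m)^*\qquad\text{and}\qquad\Gamma'=\Gamma_m*_{H_m}H_{m+1}.\]
The map $\psi\colon\Gamma_m\to H_{m+1}$ and the identity map of $H_{m+1}$ agree on $H_m$, so they define a retraction $\pi'\colon\Gamma'\to H_{m+1}$. By Lemma \ref{lem:relhyp}(iii), $(\Gamma',H_{m+1},\pi')$ is admissible. A step of type II is the inclusion $\Gamma_m\to\Gamma'$ followed by an injective morphism from this triple to $(\Gamma_{m+1},H_{m+1},\pi_{m+1})$. For such a step,
\begin{equation}\label{eq:typeII}
\pi_{m+1}(y_{m+1})=\psi(y)\quad\text{for all }y\in\Gamma_m.
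\end{equation}
Since $\Gamma_m\cap H_{m+1}=H_m$ in $\Gamma'$, we have $d_{m+1}\notin H_{m+1}$. Also, every nontrivial element of $H_m$ is obstructed in $H_{m+1}$.

\smallskip
(2) \emph{Suppose that $n\leq m$ and that all steps leading to $\Gamma_m$ are of type I or II. Let $S\leq\Gamma_n$ with $S\cap H_n\neq 1$. Then $\pi_n(S)\leq\pi_m(S_m)$, and there is a regular retraction $\sigma_m\colon\pi_m(S_m)\to\pi_n(S)$ such that}
\begin{equation}\label{eq:sigma}
\sigma_m(\pi_m(s_m))=\pi_n(s)\quad\text{for all }s\in S.
\end{equation}

We use induction on $m$, with $\sigma_n$ the identity map. After a step of type I, we have $\pi_{m+1}(s_{m+1})=\pi_m(s_m)$, and we take $\sigma_{m+1}=\sigma_m$. After a step of type II, we have $\pi_{m+1}(S_{m+1})=\psi(S_m)$ by \eqref{eq:typeII}. This subgroup of $\widehat\Gamma_m$ contains $S\cap H_n$, so it meets $H_m$ nontrivially. By Proposition \ref{prop:completion}(iii), $\widehat\pi$ restricts to a regular retraction of $\psi(S_m)$ onto $\widehat\pi\psi(S_m)=\pi_m(S_m)$. Let $\sigma_{m+1}$ be this restriction followed by $\sigma_m$. It is regular by Lemma \ref{lem:regular}(iii), and it satisfies \eqref{eq:sigma} because $\widehat\pi\psi=\pi_m$.

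\smallskip
(3) \emph{The construction.} The tasks of $\Gamma_n$ are again of two kinds. We describe how each is carried out at step $m\geq n$.

(a) The first kind is a pair $(S,s)$, where $S\leq\Gamma_n$ is finitely generated, $S\cap H_n\neq 1$, $s\in S$ and $\pi_n(s)\neq 1$. By a step of type I, we will make $s_{m+1}$ conjugate to $\pi_n(s)$ by an element of $S_{m+1}$.

By (2) and Lemma \ref{lem:regular}(i), there is $u\in\pi_m(S_m)$ with $\pi_m(s_m)^u=\pi_n(s)$. In particular, $\pi_m(s_m)\neq 1$. If $S_m\leq H_m$, then $\pi_m$ is the identity on $S_m$, and the identity morphism does what we want. So assume that $S_m\nleq H_m$. By Lemma \ref{lem:moves}(i), we can embed $(\Gamma_m,H_m,\pi_m)$ in an admissible triple $(\Gamma',H_m,\pi')$ in which $s_m^{\,v}=\pi_m(s_m)$ for some $v\in\ker\pi'$. Put $t=vu$. Then
\[s_m^{\,t}=\pi_n(s)\qquad\text{and}\qquad\pi'(t)=u\in\pi'(S_m).\]
By Lemmas \ref{lem:relhyp}(i) and \ref{lem:easy}(ii), $S_m$ is neither cyclic nor conjugate in $\Gamma'$ to a subgroup of $H_m$. We define $\Gamma_{m+1}$ by applying Lemma \ref{lem:moves}(ii) to $S_m$, $t$ and $U=\{d_m,\pi_m(d_m)\}$. The image of $t$ lies in $S_{m+1}$, as required. Moreover $d_{m+1}\neq\pi_m(d_m)=\pi_{m+1}(d_{m+1})$, so $d_{m+1}\notin H_{m+1}$.

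(b) The second kind is an element $x\in\Gamma_n$. We make a step of type II, using the finite set $\{1,x_m\}$ in Proposition \ref{prop:completion}. If $x_m=1$, we take $\Gamma_{m+1}=\Gamma'$. Otherwise $\pi'(x_m)=\psi(x_m)\neq 1$, and we obtain $\Gamma_{m+1}$ from $\Gamma'$ by applying Lemma \ref{lem:moves}(i) to $x_m$. In both cases, $x_{m+1}$ is conjugate to an element of $H_{m+1}$.

Let $G$ be the direct limit of the groups $\Gamma_n$. It is countable and torsion-free, and it contains $H=\bigcup_nH_n$.

\smallskip
(4) \emph{The subgroup $H$ is proper and malnormal, part $(i)$ holds, and $G$ is simple.} We have $d_\infty\notin H$, since $d_m\notin H_m$ for all $m$. An equation $h^g=h'$ with $h,h'\in H-\{1\}$ holds in some $\Gamma_m$ with $h,h'\in H_m$, and so $g\in H$ by Lemma \ref{lem:relhyp}(i). Part (i) follows from the tasks (b). The group $H$ is an ascending union of simple groups, so it is simple. By (i), a nontrivial normal subgroup of $G$ meets $H$ nontrivially. It therefore contains $H$ and all its conjugates, and so it equals $G$.

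\smallskip
(5) \emph{If $S\leq\Gamma_n$ is finitely generated and $S\cap H_n\neq 1$, then $K=\pi_n(S)$ is contained in $S_\infty$, and there is a regular retraction of $S_\infty$ onto $K$.}

If $s\in S$ and $s_\infty=1$, then $s_m=1$ for some $m$, and $\pi_n(s)=1$ by \eqref{eq:sigma}. So the rule $\rho(s_\infty)=\pi_n(s)$ defines an epimorphism $\rho\colon S_\infty\to K$. By the tasks (a), every $y\in S_\infty$ with $\rho(y)\neq 1$ is conjugate to $\rho(y)$ by an element of $S_\infty$. In particular, $K\leq S_\infty$.

Let $k\in K$, and write $k=s_\infty$ with $s\in S$. For large $m$ we have $s_m=k\in H_m$, and hence
\[\rho(k)=\pi_n(s)=\sigma_m(\pi_m(s_m))=\sigma_m(k)=k.\]
Thus $\rho$ is a retraction.

It remains to show that $K$ is malnormal in $S_\infty$. Suppose that $k^{s_\infty}=k'$, where $k,k'\in K-\{1\}$ and $s\in S$. Then $k^{s_m}=k'$ in $\Gamma_m$ for large $m$. As $H_m$ is malnormal in $\Gamma_m$, we get $s_m\in H_m$, and so $s_m=\pi_m(s_m)\in\pi_m(S_m)$. By (2), $K$ is malnormal in $\pi_m(S_m)$. Therefore $s_m\in K$, and $s_\infty\in K$.

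\smallskip
(6) \emph{Part $(ii)$ holds.} Let $T$ and $a$ be as in (ii). For large $n$, there is a finitely generated subgroup $S\leq\Gamma_n$ with $a\in S\cap H_n$ and $S_\infty=T$. By (5), $T$ has a regular retraction onto $K=\pi_n(S)$. We have $a\in K\leq H$, so $K\neq T$. Hence $T$ is a Frobenius group with complement $K$. If $g\in G-H$, then $a^g\notin H$ by malnormality, so this applies to $T=\la a,a^g\ra$.

\smallskip
(7) \emph{Part $(iii)$ holds.} Let $1\neq a\in H$. There are infinitely many steps of type II, so $a$ is obstructed in some $H_n$. Let $h_1,\dots,h_k\in H_n$ witness this, and let $X_i$ be the kernel of $\la a,a^{h_i}\ra$. Put $f=d_n\pi_n(d_n)^{-1}\in\ker\pi_n$ and $g_i=h_if_\infty$. Then $g_i\notin H$ because $d_\infty\notin H$. Applying (5) to $S=\la a,a^{h_if}\ra\leq\Gamma_n$, we obtain a regular retraction of $\la a,a^{g_i}\ra$ onto $\la a,a^{h_i}\ra$. By Lemma \ref{lem:regular}(iii), $\la a,a^{g_i}\ra$ is a Frobenius group with complement $\la a\ra$ whose kernel contains $X_i$. So $X_i\subseteq\Fr_H(a)$ for all $i$, and $\la\Fr_H(a)\ra\cap C_G(a)\neq 1$. As in the proof of Theorem \ref{th2}, it follows that $\Fr(a)$ is not a subgroup.
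\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Let $G$ and $H$ be as in Theorem \ref{th3}. Enumerate the elements of $G$ as $g_1,g_2,\dots$, with $1\neq g_1\in H$ and $g_2\notin H$. By Theorem \ref{th3}(ii), $\la g_1,\dots,g_n\ra$ is a Frobenius group for every $n\geq 2$, and $G$ is the union of these subgroups.
\end{proof}

\end{document}
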